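\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.15in]{geometry}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\Om}{\Omega}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\W}{W_0^{1,p}(\Om)}
\newcommand{\Wd}{W^{-1,p'}(\Om)}
\newcommand{\Cc}{C_c^\infty(\Om)}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\sgn}{sign}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[An exact solvability criterion]{An exact solvability criterion for equations with gradient natural growth and distributional data}
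\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all distributions $\sigma$ on a bounded open set $\Om\subset\RR^n$ for which the equation $-\Delta_pu=|\nabla u|^p+\sigma$, $p>1$, has a solution in $\W$. They are the elements of $L^1(\Om)+\Wd$ for which
\[
\cE(\sigma)=\sup_{\varphi\in\Cc}\Big\{\langle\sigma,|1+\varphi|^p-1\rangle-(p-1)^{p-1}\int_\Om|\nabla\varphi|^p\,dx\Big\}
\]
is finite. Equivalently, they are the distributions $\dv F-|F|^{p'}$ with $F\in L^{p'}(\Om,\RR^n)$. The solvable problems have a smallest solution, and its energy equals $\cE(\sigma)$. The criterion involves no sign or smallness assumption, and it decides the critical case left open by the theorem of Adimurthi and Phuc. We also obtain an optimal existence theorem for Leray--Lions operators and an application to a Schr\"odinger type equation.
\end{abstract}

\maketitle

\section{Introduction}

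This paper characterizes the data for which the Dirichlet problem
\begin{equation}\label{model}
\left\{\begin{array}{ll}
-\Delta_pu=|\nabla u|^p+\sigma&\text{in }\Om,\\
u=0&\text{on }\partial\Om
\end{array}\right.
\end{equation}
has a solution of finite energy. Throughout, $\Om\subset\RR^n$ is an arbitrary bounded open set, $1<p<\infty$, $p'=p/(p-1)$, and $\Delta_pu=\dv(|\nabla u|^{p-2}\nabla u)$. A \emph{solution} of \eqref{model} is a function $u\in\W$ that satisfies the equation in the sense of distributions. We also treat the problem
\begin{equation}\label{general}
\left\{\begin{array}{ll}
-\dv\cA(x,u,\nabla u)=\cB(x,u,\nabla u)+\sigma&\text{in }\Om,\\
u=0&\text{on }\partial\Om,
\end{array}\right.
\end{equation}
under the structure conditions of Section~\ref{s:general}, and the Schr\"odinger type problem
\begin{equation}\label{schr}
-\Delta_pv=(p-1)^{1-p}\sigma\,v^{p-1}\ \text{ in }\Om,\qquad v\ge0\ \text{ in }\Om,\qquad v=1\ \text{ on }\partial\Om .
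\end{equation}

Two necessary conditions for \eqref{model} are known. The equation itself shows that $\sigma$ belongs to
\[
\cX:=L^1(\Om)+\Wd .
\]
Elements of $\cX$ act on $\cV:=\W\cap L^\infty(\Om)$; see \eqref{pairing}. Testing with $|\varphi|^p$ then gives the upper form bound
\begin{equation}\label{upper}
\langle\sigma,|\varphi|^p\rangle\le\lambda\int_\Om|\nabla\varphi|^p\,dx\qquad\forall\varphi\in\Cc
\end{equation}
with $\lambda$ equal to
\[
\lambda_*:=(p-1)^{p-1};
\]
see \cite{HMV,JMV1,JMV2}.

Sufficient conditions in Lebesgue and Lorentz spaces were found by Ferone and Murat \cite{FM1,FM2}, and nonnegative data were studied in \cite{ADP,HBV,FV}. Adimurthi and Phuc \cite[Theorem 1.2]{AP} proved that \eqref{model} is solvable if $\sigma=\dv F+f$, where $F\in L^{p'}(\Om,\RR^n)$, $f$ is a measure with $|f|\in\Wd$, and
\begin{equation}\label{APcond}
p\int_\Om|F||\varphi|^{p-1}|\nabla\varphi|\,dx+\int_\Om|\varphi|^p\,d|f|\le\lambda\int_\Om|\nabla\varphi|^p\,dx\qquad\forall\varphi\in\Cc
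\end{equation}
for some $\lambda<\lambda_*$. In \cite{AP2} they characterized solvability in a space of Sobolev multipliers, up to a gap in the constants. De Coster and Fern\'andez \cite{DF} showed that, for $\sigma\in L^q(\Om)$ with $q>\max\{n/p,1\}$ and $\Om$ Lipschitz, a \emph{bounded} solution exists if and only if \eqref{upper} holds with some $\lambda<\lambda_*$.

For distributional data two gaps remain. Condition \eqref{APcond} ignores the sign of $\sigma$ and its cancellations, while \eqref{upper} does not. Moreover, the critical value $\lambda=\lambda_*$ is not covered, even for $\sigma\ge0$, and at this value \eqref{model} may or may not be solvable (Remark~\ref{r:endpoint}). Both gaps are closed by the quantity
\begin{equation}\label{defE}
\cE(\sigma):=\sup_{\varphi\in\Cc}\Big\{\langle\sigma,|1+\varphi|^p-1\rangle-\lambda_*\int_\Om|\nabla\varphi|^p\,dx\Big\}\in[0,\infty],\qquad\sigma\in\cX .
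\end{equation}
Our main result is the following.

\begin{theorem}\label{t:main}
For a distribution $\sigma$ in $\Om$ the following are equivalent.
\begin{itemize}
\item[(a)] Problem \eqref{model} has a solution.
\item[(b)] $\sigma=\dv F-|F|^{p'}$ for some $F\in L^{p'}(\Om,\RR^n)$.
\item[(c)] $\sigma\in\cX$ and $\cE(\sigma)<\infty$.
\end{itemize}
If they hold, there is a solution $u_\sigma$ such that $u_\sigma\le u$ a.e.\ for every solution $u$, and
\[
\int_\Om|\nabla u_\sigma|^p\,dx=\cE(\sigma).
\]
Every field $F$ in {\rm(b)} other than $-|\nabla u_\sigma|^{p-2}\nabla u_\sigma$ satisfies $\int_\Om|F|^{p'}dx>\cE(\sigma)$. In particular, $u_\sigma$ is the only solution of least energy.
\end{theorem}

Below the critical value, the condition $\cE(\sigma)<\infty$ is automatic. The function $\mu\mapsto\mu^{-p}(p\mu-1)$ decreases from $\lambda_*$ to $0$ on $[\frac1{p-1},\infty)$. For $0<\lambda<\lambda_*$ we may thus define $\mu(\lambda)>\frac1{p-1}$ by
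\[
\mu(\lambda)^{-p}\big(p\mu(\lambda)-1\big)=\lambda .
\]

\begin{theorem}\label{t:form}
Let $\sigma\in\cX$.

\noindent{\rm(i)} If \eqref{upper} holds with some $\lambda\in(0,\lambda_*)$, then \eqref{model} is solvable and $e^{\mu u_\sigma}-1\in\W$ for all $0\le\mu<\mu(\lambda)$. Moreover, $u_\sigma$ is the only solution $u$ with $e^{u/(p-1)}-1\in\W$.

\noindent{\rm(ii)} Inequality \eqref{upper} holds with $\lambda=\lambda_*$ if and only if \eqref{model} is solvable with $\Om$ replaced by any open set $\Om'\Subset\Om$.
\end{theorem}

Adimurthi and Phuc asked for the largest space of data whose small elements admit a solution in the class $\cS$ of all $u\in\W$ such that, for some $A>0$,
\begin{equation}\label{classS}
\int_\Om|\varphi|^p|\nabla u|^p\,dx\le A\int_\Om|\nabla\varphi|^p\,dx\qquad\forall\varphi\in\Cc .
\end{equation}
They observed that condition (b) below is necessary \cite[Theorem 1.2(i)]{AP}. It turns out to be sufficient, for every value of $A$.

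\begin{theorem}\label{t:S}
For a distribution $\sigma$ in $\Om$ the following are equivalent.
\begin{itemize}
\item[(a)] Problem \eqref{model} has a solution in $\cS$.
\item[(b)] $\sigma=\dv F-|F|^{p'}$, where $F\in L^{p'}(\Om,\RR^n)$ and, for some $A>0$,
\[
\int_\Om|\varphi|^p|F|^{p'}dx\le A\int_\Om|\nabla\varphi|^p\,dx\qquad\forall\varphi\in\Cc .
\]
\item[(c)] $\sigma\in\Wd$, $\cE(\sigma)<\infty$, and, for some $\Lambda\ge0$,
\begin{equation}\label{lower}
\langle\sigma,|\varphi|^p\rangle\ge-\Lambda\int_\Om|\nabla\varphi|^p\,dx\qquad\forall\varphi\in\Cc .
\end{equation}
\end{itemize}
In case {\rm(c)}, every solution satisfies \eqref{classS} with $A=p^p+p\Lambda$.
\end{theorem}

\begin{remark}
By Theorems \ref{t:form} and \ref{t:S}, the space sought in \cite{AP} consists of the $\sigma\in\Wd$ for which
\[
[\sigma]:=\sup\big\{|\langle\sigma,|\varphi|^p\rangle|:\ \varphi\in\Cc,\ \|\nabla\varphi\|_{L^p}\le1\big\}<\infty .
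\]
It contains every datum that has a solution in $\cS$, and $[\sigma]<\lambda_*$ guarantees such a solution. Since \eqref{APcond} implies $[\sigma]\le\lambda$, we recover the existence theorem of \cite{AP}. The exponent $\mu(\lambda)$ already appears in \cite[Theorem 2.3]{AP}, under the hypothesis \eqref{APcond}. It is sharp by Remark~\ref{r:endpoint}.
\end{remark}

\begin{remark}
For $p=2$ the expression in \eqref{defE} is quadratic in $\varphi$. Hence $-\Delta u=|\nabla u|^2+\sigma$ has a solution in $H^1_0(\Om)$ if and only if $\sigma\in L^1(\Om)+H^{-1}(\Om)$ and, for some $C>0$,
\[
\langle\sigma,\varphi\rangle^2\le C\Big(\int_\Om|\nabla\varphi|^2\,dx-\langle\sigma,\varphi^2\rangle\Big)\qquad\forall\varphi\in\Cc .
\]
The infimum of such $C$ is the least energy of a solution.
\end{remark}

We turn to \eqref{schr}, which is related to \eqref{model} by the substitution $v=e^{u/(p-1)}$.

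\begin{theorem}\label{t:schr}
Let $\sigma\in\cX$ satisfy \eqref{upper} with $\lambda\in(0,\lambda_*)$. Then $v=e^{u_\sigma/(p-1)}$ satisfies $v-1\in\W$ and
\begin{equation}\label{weakschr}
\int_\Om|\nabla v|^{p-2}\nabla v\cdot\nabla\varphi\,dx=(p-1)^{1-p}\lim_{j\to\infty}\langle\sigma,\min\{v,j\}^{p-1}\varphi\rangle\qquad\forall\varphi\in\Cc .
\end{equation}
If also $\sigma\in\Wd$ and $\lambda<(p-1)^{\min\{1,p-1\}}$, then $v^{p-1}-1\in\W$ and the limit equals $\langle\sigma,v^{p-1}\varphi\rangle$.
\end{theorem}

The second assertion was proved in \cite[Theorem 1.8]{AP} under \eqref{APcond}. Jaye, Maz'ya and Verbitsky \cite{JMV1,JMV2} constructed local solutions of \eqref{model} and \eqref{schr}, without boundary conditions, from \eqref{lower} and a subcritical bound \eqref{upper}. For $p=2$ they also showed that \eqref{upper} with $\lambda=1$ is equivalent to the \emph{inequality} $\sigma\le\dv F-|F|^2$ for some $F\in L^2_{\rm loc}$. Lemma~\ref{l:dual} below is a global, quantitative analogue of that fact for all $p$. Results in the spirit of Theorem~\ref{t:main}, for $p=2$ and without a boundary, describe the range of the Miura map on the line \cite{KPST} and in the plane \cite{NPT}.

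The method of \cite{FM1,FM2,AP} rests on a bound for $e^{|u|/(p-1)}-1$ in $\W$. In the critical case it can happen that no solution has any exponential integrability (Remark~\ref{r:noexp}). We use a weaker property: the \emph{excess} of $|\nabla u|^p$ over a fixed integrable function decays exponentially on the sets $\{u\ge j\}$. That function is obtained from $\cE(\sigma)<\infty$ by duality. This property is enough to run the compactness argument of Ferone and Murat on a sequence of obstacle problems.

\section{Equations with a general structure}\label{s:general}

We impose the following conditions in \eqref{general}, for a.e.\ $x\in\Om$, all $s\in\RR$ and all $\xi,\eta\in\RR^n$.

\smallskip
\noindent{\bf Assumption on $\cA$.} The map $\cA:\Om\times\RR\times\RR^n\to\RR^n$ is a Carath\'eodory function, and there are $\alpha_0>0$ and $a_0,a_1\ge0$ such that
\begin{gather}
(\cA(x,s,\xi)-\cA(x,s,\eta))\cdot(\xi-\eta)>0\quad\text{if }\xi\ne\eta,\label{A1}\\
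\cA(x,s,\xi)\cdot\xi\ge\alpha_0|\xi|^p,\qquad|\cA(x,s,\xi)|\le a_0|\xi|^{p-1}+a_1|s|^{p-1}.\label{A2}
\end{gather}
Continuity and the first inequality in \eqref{A2} force $\cA(x,s,0)=0$.

\smallskip
\noindent{\bf Assumption on $\cB$.} The map $\cB:\Om\times\RR\times\RR^n\to\RR$ is a Carath\'eodory function, and there are $\gamma_0>0$, $0\le g\in L^1(\Om)$ and a nondecreasing $b:[0,\infty)\to(0,\infty)$ such that
\begin{equation}\label{B}
|\cB(x,s,\xi)|\le b(|s|)\big(g(x)+|\xi|^p\big),\qquad\cB(x,s,\xi)\sgn(s)\le\gamma_0\,\cA(x,s,\xi)\cdot\xi .
\end{equation}

\begin{definition}
A solution of \eqref{general} is a function $u\in\W$ such that $\cB(x,u,\nabla u)\in L^1(\Om)$ and the equation holds in the sense of distributions.
\end{definition}

Given $\sigma\in\cX$, we fix a decomposition $\sigma=\dv H+f$ with $H\in L^{p'}(\Om,\RR^n)$ and $f\in L^1(\Om)$, and set
\begin{equation}\label{pairing}
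\langle\sigma,\phi\rangle=-\int_\Om H\cdot\nabla\phi\,dx+\int_\Om f\phi\,dx,\qquad\phi\in\cV .
\end{equation}
By truncation and mollification, each $\phi\in\cV$ is the limit, in $\W$ and a.e., of a uniformly bounded sequence in $\Cc$, which can be taken nonnegative if $\phi\ge0$. Thus \eqref{pairing} does not depend on the decomposition. For the same reason, $\Cc$ can be replaced by $\cV$ in \eqref{upper} and \eqref{defE}, and solutions can be tested with elements of $\cV$.

\begin{theorem}\label{t:general}
Assume \eqref{A1}--\eqref{B}. Let $\sigma\in\cX$ and put $\tilde\sigma=\gamma_0^{p-1}\alpha_0^{-1}\sigma$. Suppose that $\cE(\tilde\sigma)<\infty$ and that one of the following holds:
\begin{itemize}
\item[(H1)] $\cE(-\tilde\sigma)<\infty$;
\item[(H2)] there is $\beta>0$ such that $\cB(x,s,\xi)\ge\beta|\xi|^p$ whenever $s<0$.
\end{itemize}
Then \eqref{general} has a solution $u$ with the following property. If $\pm\tilde\sigma$ satisfies \eqref{upper} with $\lambda\in(0,\lambda_*)$, then $e^{\mu\gamma_0u^\pm}-1\in\W$ for all $0\le\mu<\mu(\lambda)$, with the corresponding sign.
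\end{theorem}

\begin{remark}
The choices $\cA=\alpha_0|\xi|^{p-2}\xi$ and $\cB=\pm\alpha_0\gamma_0|\xi|^p$ are allowed, and for them $\pm\gamma_0u$ solves \eqref{model} with datum $\pm\tilde\sigma$. So, by Theorem~\ref{t:main}, \emph{all problems \eqref{general} with given $\alpha_0,\gamma_0$ are solvable for the datum $\sigma$ if and only if $\sigma\in\cX$ and both $\cE(\tilde\sigma)$ and $\cE(-\tilde\sigma)$ are finite.} For an individual pair $\cA,\cB$ we claim only sufficiency. By Lemma~\ref{l:form}, Theorem~\ref{t:general} contains \cite[Theorem 2.3]{AP}.
\end{remark}

If $u$ solves \eqref{general}, then $\gamma_0u$ solves a problem of the same type with datum $\tilde\sigma$ and nonlinearities $\gamma_0^{p-1}\alpha_0^{-1}\cA(x,s/\gamma_0,\xi/\gamma_0)$ and $\gamma_0^{p-1}\alpha_0^{-1}\cB(x,s/\gamma_0,\xi/\gamma_0)$, and conversely. \emph{From now on we therefore assume that $\alpha_0=\gamma_0=1$.} We write $T_s(t)=\max\{-s,\min\{t,s\}\}$. Integrals are taken over $\Om$ with respect to Lebesgue measure unless otherwise indicated.

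The remaining sections are arranged as follows. Section~\ref{s:apriori} contains uniform estimates for an obstacle problem, and Section~\ref{s:approx} shows that this problem is solvable. We remove the obstacles in Section~\ref{s:limit}, which proves Theorem~\ref{t:general}. The theorems of the Introduction are proved in Section~\ref{s:proofs}.

\section{A priori estimates}\label{s:apriori}

We begin with two lemmas about the datum.

\begin{lemma}\label{l:dual}
Let $\sigma\in\cX$ and $\cE(\sigma)<\infty$. Then there is $F\in L^{p'}(\Om,\RR^n)$ such that $\int|F|^{p'}\le\cE(\sigma)$ and
\begin{equation}\label{super}
\langle\sigma,\phi\rangle\le-\int F\cdot\nabla\phi-\int|F|^{p'}\phi\qquad\text{for all }\phi\in\cV,\ \phi\ge0 .
\end{equation}
\end{lemma}

\begin{proof}
Write $E=\cE(\sigma)$. For $\rho\in C(\overline\Om)$ with $\min\rho>0$ and $\Xi\in L^p(\Om,\RR^n)$, let
\[
N(\rho,\Xi)=\lambda_*p^{-p}\int\rho^{1-p}|\Xi|^p .
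\]
This functional is continuous, positively homogeneous of degree one, and convex. (The convexity is the one exploited in \cite{DS}.) Hence
\[
U=\{(\rho,\Xi,t):\ \min\rho>0,\ t>N(\rho,\Xi)\}
\]
is an open convex cone in $C(\overline\Om)\times L^p(\Om,\RR^n)\times\RR$. If $\phi\in\Cc$ and $1+\phi>0$, then \eqref{defE} with $\varphi=(1+\phi)^{1/p}-1$ gives $\langle\sigma,\phi\rangle-E\le N(1+\phi,\nabla\phi)$. So $U$ does not meet the affine subspace
\[
Z=\{(1+\phi,\ \nabla\phi,\ \langle\sigma,\phi\rangle-E):\ \phi\in\Cc\}.
\]
By the Hahn--Banach theorem there is a functional
\[
L(\rho,\Xi,t)=\int_{\overline\Om}\rho\,d\nu+\int F\cdot\Xi+\tau t,
\]
with $\nu$ a finite signed measure, $F\in L^{p'}(\Om,\RR^n)$ and $\tau\in\RR$, which equals a constant $\kappa$ on $Z$ and satisfies $L>\kappa$ on $U$. As $U$ is a cone, $\kappa\le0$ and $L\ge0$ on $U$. Comparing the points $(1,0,1)\in U$ and $(1,0,-E)\in Z$ shows that $\tau>0$, and we normalize $\tau=1$. The identity $L=\kappa$ on $Z$ now says that
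\[
\nu(\overline\Om)=E+\kappa\le E,\qquad\langle\sigma,\phi\rangle=-\int F\cdot\nabla\phi-\int_{\overline\Om}\phi\,d\nu\quad\forall\phi\in\Cc .
\]
Next take $\Xi=-p'\rho|F|^{p'-2}F$, for which $N(\rho,\Xi)=(p'-1)\int\rho|F|^{p'}$. Letting $t\downarrow N(\rho,\Xi)$ in $L\ge0$, we get $\int\rho\,d\nu\ge\int\rho|F|^{p'}$. This holds for all positive $\rho\in C(\overline\Om)$, hence for all nonnegative ones. The choice $\rho=1$ gives $\int|F|^{p'}\le E$. The choice $\rho=\phi$ gives \eqref{super} for $0\le\phi\in\Cc$, and the general case follows by approximation.
\end{proof}

\begin{lemma}\label{l:form}
Let $\sigma\in\cX$ satisfy \eqref{upper} with $\lambda>0$. For every $\lambda'>\lambda$ there is $C$ such that
\[
\langle\sigma,|1+\varphi|^p-1\rangle\le\lambda'\int|\nabla\varphi|^p+C\qquad\forall\varphi\in\cV .
\]
In particular, $\cE(\sigma)<\infty$ if $\lambda<\lambda_*$.
\end{lemma}

\begin{proof}
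Choose $\ell>1$ with $\lambda\ell^p<\lambda'$, and let
\[
\Phi(t)=\min\{|t|,\ \ell(|t|-1)^+\},\qquad\Psi(t)=|t|^p-1-\Phi(t)^p .
\]
The function $\Phi$ is $\ell$-Lipschitz. Since $\Psi(t)=-1$ for $|t|\ge\ell/(\ell-1)$, the function $\Psi$ is bounded and Lipschitz. Both vanish at $t=1$, so $\Phi(1+\varphi)$ and $\Psi(1+\varphi)$ lie in $\cV$. Applying \eqref{upper} to the first and \eqref{pairing} to the second, we find
\[
\langle\sigma,|1+\varphi|^p-1\rangle\le\lambda\ell^p\|\nabla\varphi\|_{L^p}^p+\|\Psi'\|_\infty\|H\|_{L^{p'}}\|\nabla\varphi\|_{L^p}+\|\Psi\|_\infty\|f\|_{L^1}.
\]
Young's inequality finishes the proof.
\end{proof}

For $k\in\mathbb N$ let $K_k=\{z\in\W:|z|\le k\text{ a.e.}\}$. We approximate \eqref{general} by the problem of finding $u\in K_k$ such that
\begin{equation}\label{VI}
\int\cA(x,u,\nabla u)\cdot\nabla(u-z)\le\int\cB(x,u,\nabla u)(u-z)+\langle\sigma,u-z\rangle\qquad\forall z\in K_k .
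\end{equation}
Call $\phi\in\cV$ \emph{admissible} for $u$ if $u-t\phi\in K_k$ for some $t>0$. For such $\phi$, \eqref{VI} gives
\begin{equation}\label{test}
\int\cA(x,u,\nabla u)\cdot\nabla\phi\le\int\cB(x,u,\nabla u)\phi+\langle\sigma,\phi\rangle .
\end{equation}
A function $\phi\in\cV$ is admissible if $\phi=\theta\,(u-z)$ for some $z\in K_k$ and some bounded $\theta\ge0$. Indeed, for small $t$ the value of $u-t\phi$ then lies between those of $u$ and $z$. In particular, $h(u)$ is admissible if $h$ is locally Lipschitz and $th(t)\ge0$ for all $t$.

We shall repeatedly use the remainder in Young's inequality,
\begin{equation}\label{defR}
R(\xi,\eta):=\frac{|\xi|^p}{p-1}+p'\,\eta\cdot\xi+|\eta|^{p'}\ge0,\qquad\xi,\eta\in\RR^n .
\end{equation}
It vanishes if and only if $\eta=-|\xi|^{p-2}\xi$.

\begin{theorem}\label{t:apriori}
Under the hypotheses of Theorem~\ref{t:general} there are $0\le G\in L^1(\Om)$ and $C>0$, independent of $k$, with the following property. If $u$ solves \eqref{VI} and $B=\cB(x,u,\nabla u)$, then for all $j\ge1$,
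\begin{gather}
\int|\nabla u|^p\le C,\label{e1}\\
\int_{\{|u|\ge j\}}\big(B\sgn(u)-G\big)^+\le Ce^{-p'j},\label{e2}\\
\int_{\{|u|\ge j+1\}}\big(|\nabla u|^p+|B|\big)\le C\int_{\{|u|\ge j\}}G+Ce^{-p'j}.\label{e3}
\end{gather}
If $\pm\sigma$ satisfies \eqref{upper} with $\lambda\in(0,\lambda_*)$ and $\frac1{p-1}\le\mu<\mu(\lambda)$, then also
\begin{equation}\label{e4}
\|e^{\mu u^\pm}-1\|_{\W}\le C_\mu,
\end{equation}
with $C_\mu$ independent of $k$.
\end{theorem}

\begin{proof}
Put $q=\cA(x,u,\nabla u)\cdot\nabla u$ and $d=q-B\sgn(u)$. By \eqref{A2} and \eqref{B}, $q\ge|\nabla u|^p$ and $d\ge0$. We prove \eqref{e1}--\eqref{e3} separately on $\{u>0\}$ and on $\{u<0\}$, and take for $G$ the sum of the two functions obtained.

\smallskip
\noindent{\bf Estimates on $\{u>0\}$.} Let $F$ be given by Lemma~\ref{l:dual}. We use $\phi=e^{p'u^+}-1$ in both \eqref{test} and \eqref{super}, and obtain
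\[
\int_{\{u>0\}}p'e^{p'u}q\le\int_{\{u>0\}}\Big[\big(q-d-|F|^{p'}\big)(e^{p'u}-1)-p'e^{p'u}F\cdot\nabla u\Big].
\]
Set $r=\frac q{p-1}+p'F\cdot\nabla u+|F|^{p'}$, so that $r\ge R(\nabla u,F)\ge0$. Since $p'-1=\frac1{p-1}$, the last inequality rearranges to
\begin{equation}\label{key}
\int_{\{u>0\}}\Big[q+e^{p'u}r+(e^{p'u}-1)d\Big]\le\int_{\{u>0\}}|F|^{p'}\le\cE(\sigma).
\end{equation}
All three terms on the left are nonnegative, and the first gives \eqref{e1}. By Young's inequality,
\[
p'|F||\nabla u|\le p'|F|q^{1/p}\le\frac q{2(p-1)}+c(p)|F|^{p'}.
\]
Hence $(q-G)^+\le2(p-1)r$, where $G=2(p-1)c(p)|F|^{p'}$. It follows from \eqref{key} that
\[
\int_{\{u\ge j\}}\big[(q-G)^++d\big]\le Ce^{-p'j},\qquad j\ge1 .
\]
On $\{u>0\}$ we have $B\le q$ and $|\nabla u|^p+|B|\le2q+d$. This gives \eqref{e2} and \eqref{e3} there.

\smallskip
\noindent{\bf Estimates on $\{u<0\}$ under (H1).} The function $-u$ solves \eqref{VI} for $-\cA(x,-s,-\xi)$, $-\cB(x,-s,-\xi)$ and $-\sigma$. These nonlinearities again satisfy \eqref{A1}--\eqref{B}, so the previous step applies.

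\smallskip
\noindent{\bf Estimates on $\{u<0\}$ under (H2).} Here $B\ge\beta|\nabla u|^p\ge0$, so the integrand in \eqref{e2} vanishes. As in \cite{BG}, take $\phi=-T_1((u^--t)^+)$ with $t\ge0$ in \eqref{test}. This gives
\[
\int_{\{t<u^-<t+1\}}|\nabla u|^p+\int_{\{u^-\ge t+1\}}B\le\int_{\{t<u^-<t+1\}}|H||\nabla u|+\int_{\{u^->t\}}|f| .
\]
By Young's inequality and (H2),
\[
\int_{\{u^->t\}}|\nabla u|^p+\int_{\{u^-\ge t+1\}}|B|\le C\int_{\{u^->t\}}\big(|H|^{p'}+|f|\big).
\]
The choices $t=0$ and $t=j$ yield \eqref{e1} and \eqref{e3}, with $G=|H|^{p'}+|f|$.

\smallskip
\noindent{\bf Proof of \eqref{e4}.} By the symmetry used above, it suffices to treat the plus sign. Let $V=e^{\mu u^+}$ and take $\phi=V^p-1$ in \eqref{test}. Since $B\le q$ on $\{u>0\}$ and $p\mu>1$,
\[
\mu^{-p}(p\mu-1)\int|\nabla V|^p\le(p\mu-1)\int_{\{u>0\}}V^pq\le\langle\sigma,V^p-1\rangle .
\]
Now apply Lemma~\ref{l:form} with $\lambda<\lambda'<\mu^{-p}(p\mu-1)$.
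\end{proof}

\section{Existence of solutions to the obstacle problem}\label{s:approx}

We use two classical facts.

\begin{itemize}
\item[(F1)] Let $\cB_0$ be a bounded Carath\'eodory function and $\sigma_0\in\Wd$. Then \eqref{VI} has a solution when $\cB,\sigma$ are replaced by $\cB_0,\sigma_0$. This is the existence theorem for variational inequalities with a coercive pseudomonotone operator \cite[Chapter 2, Sections 2 and 8]{Li}.
\item[(F2)] If $v_i\rightharpoonup v$ in $\W$, $\sup_i\|v_i\|_{L^\infty}<\infty$, and
\[
\int\big(\cA(x,v_i,\nabla v_i)-\cA(x,v_i,\nabla v)\big)\cdot\nabla(v_i-v)\to0,
\]
then $v_i\to v$ strongly in $\W$; see \cite[Lemma 5]{BMP}.
\end{itemize}

The next lemma is applied once here and once in Section~\ref{s:limit}. Its test function comes from \cite{BBM,FM1,FM2} and is also used in \cite{AP}. What is new is that \eqref{tail} replaces exponential integrability.

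\begin{lemma}\label{l:compact}
Let $0<s\le k_i$, $w_i\in K_{k_i}$, $B_i\in L^1(\Om)$, and $\sigma_i=\dv H+f_i$ with $f_i\to f$ in $L^1(\Om)$. Put $A_i=\cA(x,w_i,\nabla w_i)$ and $q_i=A_i\cdot\nabla w_i$. Assume that
\begin{gather*}
\int A_i\cdot\nabla(w_i-z)\le\int B_i(w_i-z)+\langle\sigma_i,w_i-z\rangle\qquad\forall z\in K_{k_i},\\
|B_i|\le b(|w_i|)(g+q_i),\qquad B_i\sgn(w_i)\le q_i,
\end{gather*}
and that $w_i\to w$ weakly in $\W$ and a.e. Assume also that, for some $0\le G\in L^1(\Om)$ and $C>0$,
\begin{equation}\label{tail}
\int_{\{|w_i|\ge j\}}\big(B_i\sgn(w_i)-G\big)^+\le Ce^{-p'j}\qquad\text{for all $i$ and all }j\ge s+1 .
\end{equation}
Then $T_s(w_i)\to T_s(w)$ strongly in $\W$.
\end{lemma}

\begin{proof}
Fix $j\ge s+1$, let $M=b(s)+1$, and define
\begin{equation}\label{psi}
\psi(t)=\sgn(t)\,\frac{e^{M|t|}-1}M,\qquad\text{so that}\qquad\psi'-M|\psi|=1 .
\end{equation}
Let
\[
z_i=T_s(w_i)-T_s(w),\qquad\omega_i=e^{|T_j(w_i)|},\qquad\phi_i=\omega_i\psi(z_i).
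\]
The function $\phi_i$ is a bounded nonnegative multiple of $w_i-T_s(w)$, so it is admissible for $w_i$. Both $z_i$ and $\phi_i$ are bounded in $\W$ and in $L^\infty(\Om)$ and tend to zero a.e. They therefore tend to zero weakly in $\W$, and $\langle\sigma_i,\phi_i\rangle\to0$. Testing with $\phi_i$ gives
\begin{equation}\label{c0}
I_0:=\int\omega_i\psi'(z_i)A_i\cdot\nabla z_i\le\int\big(B_i-q_i\sgn(w_i)\chi_{\{|w_i|<j\}}\big)\phi_i+o(1)=I_1+I_2+I_3+o(1).
\end{equation}
Here $I_1,I_2,I_3$ are the integrals over $\{|w_i|\le s\}$, $\{s<|w_i|<j\}$ and $\{|w_i|\ge j\}$, and $o(1)$ refers to $i\to\infty$ with $s,j$ fixed. Set
\[
A_i'=\cA(x,T_s(w_i),\nabla T_s(w_i))=A_i\chi_{\{|w_i|\le s\}},\qquad A_i''=\cA(x,T_s(w_i),\nabla T_s(w)),
\]
and $D_i=(A_i'-A_i'')\cdot\nabla z_i\ge0$. By \eqref{A2}, $A_i$ is bounded in $L^{p'}$, while $A_i''$ converges a.e.\ and is dominated by a fixed function in $L^{p'}$.

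\smallskip
\noindent{\bf The term $I_0$.} We have
\[
A_i\cdot\nabla z_i=D_i+A_i''\cdot\nabla z_i-\chi_{\{|w_i|>s\}}A_i\cdot\nabla T_s(w).
\]
The fields $\omega_i\psi'(z_i)A_i''$ converge strongly in $L^{p'}$, and $\nabla z_i\rightharpoonup0$ in $L^p$. Also $\chi_{\{|w_i|>s\}}\nabla T_s(w)\to0$ in $L^p$, because $\nabla T_s(w)=0$ a.e.\ on $\{|w|\ge s\}$. Hence
\[
I_0=\int\omega_i\psi'(z_i)D_i+o(1).
\]

\noindent{\bf The term $I_1$.} On $\{|w_i|\le s\}$ we have $|B_i|+q_i\le Mg+Mq_i$. Moreover,
\[
q_i\chi_{\{|w_i|\le s\}}=D_i+A_i''\cdot\nabla z_i+A_i'\cdot\nabla T_s(w).
\]
By dominated convergence, $g\phi_i\to0$ in $L^1$, $\phi_iA_i''\to0$ in $L^{p'}$, and $\phi_i\nabla T_s(w)\to0$ in $L^p$. Hence
\[
I_1\le M\int\omega_i|\psi(z_i)|D_i+o(1).
\]

\noindent{\bf The terms $I_2$ and $I_3$.} On $\{|w_i|>s\}$ we have $\phi_i=\sgn(w_i)|\phi_i|$. Since $B_i\sgn(w_i)\le q_i$, it follows that $I_2\le0$. Since $|\phi_i|\le e^j\psi(2s)$, \eqref{tail} gives
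\[
I_3\le\int G|\phi_i|+e^j\psi(2s)\int_{\{|w_i|\ge j\}}\big(B_i\sgn(w_i)-G\big)^+\le o(1)+C\psi(2s)e^{-j/(p-1)} .
\]

We insert these estimates in \eqref{c0} and use \eqref{psi} and $\omega_i\ge1$. The result is
\[
\limsup_{i\to\infty}\int D_i\le C\psi(2s)e^{-j/(p-1)} .
\]
Neither $D_i$ nor $\psi$ depends on $j$. Letting $j\to\infty$ shows that $\int D_i\to0$, and (F2) applies.
\end{proof}

Obstacle problems with natural growth were studied in \cite{BMP}. We prove the version needed here.

\begin{proposition}\label{p:VI}
For every $\sigma\in\cX$ and $k\in\mathbb N$, problem \eqref{VI} has a solution.
\end{proposition}

\begin{proof}
By (F1) there is a solution $w_i\in K_k$ of \eqref{VI} with $T_i(\cB)$ in place of $\cB$ and $\sigma_i=\dv H+T_i(f)$ in place of $\sigma$. The functions $B_i=T_i(\cB(x,w_i,\nabla w_i))$ satisfy the pointwise bounds of Lemma~\ref{l:compact}. Take $\psi$ from \eqref{psi} with $M=b(k)+1$, and test with $\psi(w_i)$. We get
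\[
\int|\nabla w_i|^p\le\int\big(\psi'(w_i)-M|\psi(w_i)|\big)q_i\le\psi(k)\int(Mg+|f|)+\psi'(k)\int|H||\nabla w_i| .
\]
So $w_i$ is bounded in $\W$, and a subsequence converges weakly and a.e.\ to some $w\in K_k$. Apply Lemma~\ref{l:compact} with $s=k_i=k$; condition \eqref{tail} is then trivial. It follows that $w_i\to w$ strongly in $\W$, and we may assume that $\nabla w_i\to\nabla w$ a.e. By \eqref{A2}, \eqref{B} and Vitali's theorem,
\[
\cA(x,w_i,\nabla w_i)\to\cA(x,w,\nabla w)\ \text{ in }L^{p'},\qquad B_i\to\cB(x,w,\nabla w)\ \text{ in }L^1 .
\]
Passing to the limit for each fixed $z\in K_k$ shows that $w$ solves \eqref{VI}.
\end{proof}

\section{Proof of Theorem \ref{t:general}}\label{s:limit}

\begin{proof}
For each $k$ let $u_k$ solve \eqref{VI}, and put $B_k=\cB(x,u_k,\nabla u_k)$. By \eqref{e1}, along a subsequence $u_k\to u$ weakly in $\W$ and a.e. By \eqref{e1} and the inequalities of Poincar\'e and Chebyshev, the measure of $\{|u_k|\ge j\}$ is at most $Cj^{-p}$. Thus \eqref{e3} yields
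\begin{equation}\label{unif}
\lim_{j\to\infty}\ \sup_k\int_{\{|u_k|\ge j\}}\big(|\nabla u_k|^p+|B_k|\big)=0 .
\end{equation}
In view of \eqref{e2}, Lemma~\ref{l:compact} applies to the functions $u_k$ with $k\ge s$. It gives $T_s(u_k)\to T_s(u)$ in $\W$ for every $s>0$. Together with \eqref{unif}, this shows that, along a further subsequence,
\begin{equation}\label{strong}
u_k\to u\ \text{ strongly in }\W,\qquad u_k\to u\ \text{ and }\ \nabla u_k\to\nabla u\ \text{ a.e.}
\end{equation}
Hence $\cA(x,u_k,\nabla u_k)\to\cA(x,u,\nabla u)$ in $L^{p'}$. On $\{|u_k|<j\}$ we have $|B_k|\le b(j)(g+|\nabla u_k|^p)$. So the $B_k$ are equi-integrable by \eqref{unif} and \eqref{strong}, and $B_k\to\cB(x,u,\nabla u)$ in $L^1(\Om)$.

Let $\varphi\in\Cc$ and
\[
\phi_k=\varphi\,\min\{1,(k-1-|u_k|)^+\}.
\]
This function vanishes where $|u_k|\ge k-1$. Thus both $\phi_k$ and $-\phi_k$ are admissible for $u_k$, and \eqref{test} holds with equality. The $\phi_k$ are uniformly bounded and converge to $\varphi$ a.e. By \eqref{unif} they also converge in $\W$. Letting $k\to\infty$, we find that $u$ solves \eqref{general}.

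For $\frac1{p-1}\le\mu<\mu(\lambda)$, the assertion on $e^{\mu u^\pm}-1$ follows from \eqref{e4} by weak compactness. For smaller $\mu$ it follows because $e^{\mu u^\pm}-1$ is then a Lipschitz function of $e^{u^\pm/(p-1)}-1$.
\end{proof}

\section{Proof of Theorems \ref{t:main}, \ref{t:form}, \ref{t:S} and \ref{t:schr}}\label{s:proofs}

For $\sigma\in\cX$ and $w\in\W$ bounded above, let
\[
J(w)=\langle\sigma,e^{p'w}-1\rangle-\frac1{p-1}\int e^{p'w}|\nabla w|^p .
\]
This is the expression in \eqref{defE} for $\varphi=e^{w/(p-1)}-1\in\cV$. Therefore
\begin{equation}\label{JE}
J(w)\le\cE(\sigma).
\end{equation}
If $\sigma=\dv F-|F|^{p'}$ with $F\in L^{p'}(\Om,\RR^n)$, then \eqref{pairing} and \eqref{defR} give
\begin{equation}\label{picone}
J(w)=\int|F|^{p'}-\int e^{p'w}R(\nabla w,F).
\end{equation}
This is a form of Picone's identity \cite{AH}. We also record the inequality
\begin{equation}\label{young}
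p|F||v|^{p-1}|\nabla v|-|F|^{p'}|v|^p\le\lambda_*|\nabla v|^p ,
\end{equation}
which follows from $\max_{t\ge0}(pyt-t^{p'})=\lambda_*y^p$ for $y\ge0$.

\begin{proof}[Proof of Theorem \ref{t:main}]
If $u$ is a solution, then (b) holds with $F=-|\nabla u|^{p-2}\nabla u$. If (b) holds, then $\sigma\in\cX$, and \eqref{young} with $v=1+\varphi$ gives
\begin{equation}\label{EF}
\cE(\sigma)\le\int|F|^{p'} .
\end{equation}
So (b) implies (c). Finally, (c) implies (a) by Theorem~\ref{t:general}, because $\cB=|\xi|^p$ satisfies (H2).

Let $u=u_\sigma$ be the solution constructed in Section~\ref{s:limit}, and let $u_k$ be as in \eqref{strong}. With $\phi=e^{p'u_k}-1$, inequality \eqref{test} reads $\int|\nabla u_k|^p\le J(u_k)$. Combining this with \eqref{JE} and \eqref{EF}, we have
\[
\int|\nabla u_k|^p\le J(u_k)\le\cE(\sigma)\le\int|\nabla u|^p .
\]
By \eqref{strong},
\begin{equation}\label{maxseq}
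\int|\nabla u|^p=\cE(\sigma)=\lim_{k\to\infty}J(u_k).
\end{equation}

Suppose that $F$ is as in (b) and that equality holds in \eqref{EF}. Then $\int e^{p'u_k}R(\nabla u_k,F)\to0$ by \eqref{picone} and \eqref{maxseq}. Fatou's lemma gives $R(\nabla u,F)=0$ a.e., that is, $F=-|\nabla u|^{p-2}\nabla u$.

Now let $\bar u$ be any solution, and put $F=-|\nabla\bar u|^{p-2}\nabla\bar u$. Since $R(\nabla\bar u,F)=0$, formulas \eqref{picone}, \eqref{JE} and \eqref{maxseq} give
\[
\int_{\{u_k>\bar u\}}e^{p'u_k}R(\nabla u_k,F)=J(\min\{u_k,\bar u\})-J(u_k)\le\cE(\sigma)-J(u_k)\to0 .
\]
By Fatou's lemma, $R(\nabla u,F)=0$ a.e.\ on $\{u>\bar u\}$, so $\nabla u=\nabla\bar u$ there. Thus $(u-\bar u)^+\in\W$ has zero gradient, and $u\le\bar u$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:form}]
(i) By Lemma~\ref{l:form}, $\cE(\sigma)<\infty$. Theorem~\ref{t:general} gives $e^{\mu u_\sigma^+}-1\in\W$, and $e^{-\mu u_\sigma^-}-1$ is a Lipschitz function of $u_\sigma$. Their sum is $e^{\mu u_\sigma}-1$.

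Let $\bar u$ be a solution with $e^{\bar u/(p-1)}-1\in\W$. Then $e^{p'\bar u}|\nabla\bar u|^p\in L^1(\Om)$. By \eqref{JE} and \eqref{picone},
\[
\cE(\sigma)\ge J(\min\{\bar u,j\})=\int|\nabla\bar u|^p-e^{p'j}\int_{\{\bar u\ge j\}}|\nabla\bar u|^p\longrightarrow\int|\nabla\bar u|^p\qquad(j\to\infty).
\]
Hence $\bar u=u_\sigma$ by Theorem~\ref{t:main}.

(ii) Suppose that the problem is solvable in $\Om'$. Then $\sigma=\dv F-|F|^{p'}$ in $\Om'$, and \eqref{young} gives \eqref{upper} with $\lambda=\lambda_*$ for $\varphi\in C_c^\infty(\Om')$. Every $\varphi\in\Cc$ is supported in some $\Om'\Subset\Om$, so one implication follows.

For the converse, take $\eta\in\Cc$ with $\eta=1$ on $\Om'$. For $\varphi\in C_c^\infty(\Om')$,
\[
|\eta+\varphi|^p=|\eta|^p+|1+\varphi|^p-1,\qquad|\nabla(\eta+\varphi)|^p=|\nabla\eta|^p+|\nabla\varphi|^p .
\]
Applying \eqref{upper} to $\eta+\varphi$, we see that the supremum \eqref{defE} for $\Om'$ is at most $\lambda_*\int|\nabla\eta|^p-\langle\sigma,|\eta|^p\rangle$. Theorem~\ref{t:main} then applies in $\Om'$.
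\end{proof}

\begin{proof}[Proof of Theorem \ref{t:S}]
That (a) implies (b) is seen by taking $F=-|\nabla u|^{p-2}\nabla u$. Assume (b). Then $\cE(\sigma)<\infty$ by \eqref{EF}. H\"older's inequality gives
\[
\int|F|^{p'}|\varphi|\le A^{1/p}\|F\|_{L^{p'}}\|\nabla\varphi\|_{L^p},\qquad-\langle\sigma,|\varphi|^p\rangle\le\big(pA^{1/p'}+A\big)\int|\nabla\varphi|^p ,
\]
so (c) holds. Assume (c). Solutions exist by Theorem~\ref{t:main}. For any solution $u$, we test with $|\varphi|^p$ and use \eqref{lower} and Young's inequality:
\begin{align*}
\int|\varphi|^p|\nabla u|^p&\le p\int|\varphi|^{p-1}|\nabla u|^{p-1}|\nabla\varphi|+\Lambda\int|\nabla\varphi|^p\\
&\le\frac1{p'}\int|\varphi|^p|\nabla u|^p+(p^{p-1}+\Lambda)\int|\nabla\varphi|^p .
\end{align*}
This is \eqref{classS} with $A=p^p+p\Lambda$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:schr}]
Write $u=u_\sigma$. By Theorem~\ref{t:form}(i), $v-1\in\W$, and so $e^{p'u}|\nabla u|^p\in L^1(\Om)$. Let $t=(p-1)\log j$ with $j>1$. Testing \eqref{model} with $e^{\min\{u,t\}}\varphi=\min\{v,j\}^{p-1}\varphi$ gives
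\[
\int e^{\min\{u,t\}}|\nabla u|^{p-2}\nabla u\cdot\nabla\varphi-e^t\int_{\{u\ge t\}}|\nabla u|^p\varphi=\langle\sigma,\min\{v,j\}^{p-1}\varphi\rangle .
\]
The second term is $O(e^{-t/(p-1)})$. Since $e^u|\nabla u|^{p-2}\nabla u=\lambda_*|\nabla v|^{p-2}\nabla v\in L^{p'}$, dominated convergence in the first term yields \eqref{weakschr}.

If $\lambda<(p-1)^{\min\{1,p-1\}}$, then $\mu(\lambda)>1$. For $p\le2$ this holds because $\frac1{p-1}\ge1$. For $p>2$ it holds because $\mu^{-p}(p\mu-1)=p-1$ at $\mu=1$. Thus $v^{p-1}-1=e^u-1\in\W$, and $\min\{v,j\}^{p-1}\varphi\to v^{p-1}\varphi$ in $\W$. The last assertion follows.
\end{proof}

\begin{remark}\label{r:endpoint}
Let $p<n$, let $\Om$ be the unit ball, and put $h=(n-p)/p$. For $0<t\le p-1$, the function $u=-th\log|x|$ solves \eqref{model} with
\[
\sigma=t^{p-1}(p-t)\,h^p|x|^{-p}.
\]
By Hardy's inequality, the best constant in \eqref{upper} is $\lambda=t^{p-1}(p-t)$. Also $e^{\mu u}-1\in\W$ exactly when $\mu<1/t$. If $t<p-1$, then $\mu(\lambda)=1/t$, and $u=u_\sigma$ by Theorem~\ref{t:form}(i). So the exponent $\mu(\lambda)$ is sharp. If $t=p-1$, we have a solvable problem with best constant $\lambda_*$.

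On the other hand, let $\Lambda_1$ be the first Dirichlet eigenvalue of $-\Delta_p$, with eigenfunction $\varphi_1\ge0$. The constant datum $\sigma=\lambda_*\Lambda_1$ also has best constant $\lambda_*$. By density we may take $\varphi=t\varphi_1$ in \eqref{defE}. Since $(1+y)^p\ge y^p+py^{p-1}$ for $y\ge0$,
\[
\cE(\sigma)\ge\lambda_*\Lambda_1\Big(pt^{p-1}\int\varphi_1^{p-1}-|\Om|\Big)\qquad\text{for all }t>0 .
\]
Hence $\cE(\sigma)=\infty$, and there is no solution.
\end{remark}

\begin{remark}\label{r:noexp}
Let $p<n$ and $0<\varepsilon<(n-p)/p$. Choose disjoint balls $B(x_i,r_i)\subset\Om$ with $r_i\le2^{-i}$, and a function $0\le\eta\in C_c^\infty(B(0,1))$ equal to $1$ on $B(0,1/2)$. Set
\[
u=\sum_{i=1}^\infty r_i^{-\varepsilon}\,\eta\Big(\frac{x-x_i}{r_i}\Big)\in\W,\qquad\sigma=-\Delta_pu-|\nabla u|^p .
\]
If $w_m$ is the $m$-th partial sum, then \eqref{picone} gives $J(w_m)=\int|\nabla w_m|^p$, which tends to $\int|\nabla u|^p$. Hence $u=u_\sigma$, and every solution lies above $u$. But $\int e^{\mu u}=\infty$ for all $\mu>0$. So \eqref{model} is solvable for this datum, although none of its solutions is exponentially integrable.
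\end{remark}

\begin{thebibliography}{99}

\bibitem{ADP} B. Abdellaoui, A. Dall'Aglio, and I. Peral, {\it Some remarks on elliptic problems with critical growth in the gradient}, J. Differential Equations {\bf 222} (2006), 21--62.

\bibitem{AP} K. Adimurthi and N. C. Phuc, {\it Nonlinear equations with gradient natural growth and distributional data, with applications to a Schr\"odinger type equation}, arXiv:1804.09612 (2018).

\bibitem{AP2} K. Adimurthi and N. C. Phuc, {\it Quasilinear equations with natural growth in the gradients in spaces of Sobolev multipliers}, Calc. Var. Partial Differential Equations {\bf 57} (2018).

\bibitem{AH} W. Allegretto and Y. X. Huang, {\it A Picone's identity for the $p$-Laplacian and applications}, Nonlinear Anal. {\bf 32} (1998), 819--830.

\bibitem{BBM} A. Bensoussan, L. Boccardo, and F. Murat, {\it On a nonlinear partial differential equation having natural growth terms and unbounded solution}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire {\bf 5} (1988), 347--364.

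\bibitem{BG} L. Boccardo and T. Gallou\"et, {\it Strongly nonlinear elliptic equations having natural growth terms and $L^1$ data}, Nonlinear Anal. {\bf 19} (1992), 573--579.

\bibitem{BMP} L. Boccardo, F. Murat, and J.-P. Puel, {\it Existence of bounded solutions for nonlinear elliptic unilateral problems}, Ann. Mat. Pura Appl. (4) {\bf 152} (1988), 183--196.

\bibitem{DF} C. De Coster and A. J. Fern\'andez, {\it Existence and multiplicity for elliptic $p$-Laplacian problems with critical growth in the gradient}, arXiv:1801.04155 (2018).

\bibitem{DS} J. I. D\'iaz and J. E. Sa\'a, {\it Existence et unicit\'e de solutions positives pour certaines \'equations elliptiques quasilin\'eaires}, C. R. Acad. Sci. Paris S\'er. I Math. {\bf 305} (1987), 521--524.

\bibitem{FM1} V. Ferone and F. Murat, {\it Nonlinear problems having natural growth in the gradient: an existence result when the source terms are small}, Nonlinear Anal. {\bf 42} (2000), 1309--1326.

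\bibitem{FM2} V. Ferone and F. Murat, {\it Nonlinear elliptic equations with natural growth in the gradient and source terms in Lorentz spaces}, J. Differential Equations {\bf 256} (2014), 577--608.

\bibitem{FV} M. Frazier and I. E. Verbitsky, {\it Positive solutions to Schr\"odinger's equation and the exponential integrability of the balayage}, arXiv:1509.09005 (2015).

\bibitem{HBV} H. A. Hamid and M. F. Bidaut-V\'eron, {\it On the connection between two quasilinear elliptic problems with source terms of order $0$ or $1$}, Commun. Contemp. Math. {\bf 12} (2010), 727--788.

\bibitem{HMV} K. Hansson, V. G. Maz'ya, and I. E. Verbitsky, {\it Criteria of solvability for multidimensional Riccati equations}, Ark. Mat. {\bf 37} (1999), 87--120.

\bibitem{JMV1} B. Jaye, V. G. Maz'ya, and I. E. Verbitsky, {\it Existence and regularity of positive solutions of elliptic equations of Schr\"odinger type}, J. Anal. Math. {\bf 118} (2012), 577--621.

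\bibitem{JMV2} B. Jaye, V. G. Maz'ya, and I. E. Verbitsky, {\it Quasilinear elliptic equations and weighted Sobolev--Poincar\'e inequalities with distributional weights}, Adv. Math. {\bf 232} (2013), 513--542.

\bibitem{KPST} T. Kappeler, P. Perry, M. Shubin, and P. Topalov, {\it The Miura map on the line}, Int. Math. Res. Not. (2005), no. 50, 3091--3133.

\bibitem{Li} J.-L. Lions, {\it Quelques m\'ethodes de r\'esolution des probl\`emes aux limites non lin\'eaires}, Dunod; Gauthier-Villars, Paris, 1969.

\bibitem{NPT} A. Nachman, P. Perry, and D. Tataru, {\it Large data global well-posedness for the modified Novikov--Veselov system}, arXiv:2511.21564 (2025).

\end{thebibliography}
\end{document}
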